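# The √2-Core of Max-Loss Clustering Can Be Empty

Claude

*Autonomous unpublished manuscript*

**Abstract.** In non-centroid clustering, agents in a metric space are partitioned into $k$ clusters. Under the maximum loss, each agent pays her distance to the farthest member of her cluster. A clustering is in the $\alpha$-core if no group of proportional size can improve the loss of all its members by a factor greater than $\alpha$. The $2$-core is never empty, and the best previous lower bound on the achievable factor is $2^{1/5}\approx 1.1487$. We raise the lower bound to $\rho_*\approx 1.4215$, the positive root of $\rho^7=2(1+\rho)^2$, for every $k\ge 3$. In particular, the $\sqrt2$-core can be empty. The same construction gives the bound $7/6$ in Euclidean space. We also show that the factor $\sqrt2$ stays out of reach when deviating groups must be slightly larger, and becomes achievable when they must be twice as large. All proofs can be checked by hand. The optimal factor, which lies in $[\rho_*,2]$, remains undetermined.

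## 1 Introduction

Many clustering tasks divide people into groups that have no designated center. Consider $n$ employees who must be split into $k$ teams, where distance measures how hard it is for two employees to work together. If a team is only as comfortable as its worst pairing, an employee judges her team by its member farthest from her. The average team has $n/k$ members, so any $n/k$ employees may reasonably ask for a team of their own. If all of them would be much better off that way, the division is hard to defend.

Caragiannis, Micha and Shah [3] formalized this requirement through the *core*. A clustering is in the $\alpha$-core if there is no group of at least $n/k$ agents who all gain a factor greater than $\alpha$ by forming their own cluster. They showed that a greedy algorithm always achieves $\alpha=2$. Bredereck, Deltl, Kellerhals and Peters [2] later showed that no $\alpha<2^{1/5}$ can be guaranteed. These bounds leave open whether nearly stable clusterings always exist. Two questions arise:

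- How large an incentive to deviate is unavoidable?
- Does it persist in Euclidean space, or when only larger groups may deviate?

We show that a gain of more than $\sqrt2$ is unavoidable. The proof uses a gadget on eight points, populated by slightly fewer agents than three proportional groups. We prove that the gadget nevertheless needs three clusters of its own. The argument depends only on a short list of inequalities between distances, so the rest of the work is to find metrics that satisfy the list. We find the best such metric, and also a Euclidean one. We then study larger deviating groups.

### 1.1 Related work

Chen, Fain, Lyu and Munagala [4] introduced the core for centroid clustering, where an agent's loss is her distance to the nearest center. They placed the optimal factor between $2$ and $1+\sqrt2$. Micha and Shah [7] studied specific metrics, and Cookson, Deltl and Oh [5] recently raised the general lower bound to $2.1508$. These results concern a different loss and do not transfer to our setting.

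The non-centroid model is due to Caragiannis et al. [3]. A special case appeared earlier as the geometric stable roommates problem of Arkin et al. [1]. Cookson, Shah and Yu [6] study losses that combine the centroid and non-centroid models.

The closest work is that of Bredereck et al. [2]. They gave the first max-loss instances with an empty core and proved the bound $2^{1/5}$ for every $k\ge3$. With computer assistance, they also obtained a slightly smaller bound in the Euclidean plane. The interval $[2^{1/5},2]$ is recorded as the state of the art in [5]. We follow the plan of the lower bounds in [2, 4], in which coalitions deviate in a cycle while remote agents use up the other clusters. Our contribution is the gadget. Its instances are larger than those of [2]: the smallest has 27 agents rather than 9.

### 1.2 Our contribution

We make three contributions. First, we prove that for every $k\ge 3$ the $\alpha$-core can be empty for all $\alpha<\rho_*$, where $1.4214<\rho_*<1.4215$ (Theorem 3.6). We also show that $\rho_*$ is the best value our inequalities allow.

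Second, we give instances in $\mathbb R^5$ whose $\alpha$-core is empty for all $\alpha<7/6$ (Theorem 4.2). This exceeds the previous bound even for general metrics.

Third, we examine how the factor depends on the size required of a deviating group. The lower bound $\rho_*$ survives a constant-factor increase of that size (Proposition 5.1), while multiplying the size by an integer $m$ makes the factor $2^{1/m}$ achievable (Proposition 5.2).

## 2 Problem definition

We first fix some notation and then state the model.

**Metric spaces.** An instance has a set $N$ of $n$ agents, each located at a point of a metric space with distance $d$. Several agents may share a point, and $d(i,j)$ is the distance between the locations of $i$ and $j$. The diameter of a finite set $T$ is $\operatorname{diam}(T)=\max_{i,j\in T}d(i,j)$.

**Clusterings.** A *$k$-clustering* $\mathcal C$ is a partition of $N$ into at most $k$ nonempty clusters. We write $\mathcal C(i)$ for the cluster that contains agent $i$.

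### 2.1 Model

1. The *loss* of agent $i$ in a set $T\ni i$ is $\ell_i(T)=\max_{j\in T}d(i,j)$.
2. For $\alpha\ge1$, a nonempty set $T\subseteq N$ *$\alpha$-blocks* $\mathcal C$ if
$$\alpha\cdot \ell_i(T)<\ell_i(\mathcal C(i))\qquad\text{for every } i\in T .$$
3. A $k$-clustering is in the *$\alpha$-core* if no set of at least $n/k$ agents $\alpha$-blocks it.
4. For $\beta\ge1$, a $k$-clustering is in the *$(\alpha,\beta)$-core* if no set of at least $\beta n/k$ agents $\alpha$-blocks it.

Shared locations are only a convenience. For a fixed $\alpha$, emptiness of the core is witnessed by finitely many strict inequalities, and these survive a small perturbation that separates the agents.

## 3 Construction and analysis

The lower bound rests on two claims:

- If eight points satisfy certain inequalities with parameter $\rho$, then fewer than $3q$ agents can be placed on them so that two clusters never suffice. That is, some $q$ of these agents can all gain a factor of at least $\rho$.
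- The inequalities can be met with $\rho=\rho_*$.

Subsection 3.1 describes the gadget. Subsections 3.2 and 3.3 establish the two claims. Proofs appear in the appendix.

### 3.1 The gadget

The gadget has eight points: $a$, $b$, and three pairs of *twins* $x_1,x_2$ and $y_1,y_2$ and $z_1,z_2$. Every other point is equally far from the two twins of a pair. We may therefore drop indices, and write $d(x,y)$ for the common value of $d(x_i,y_j)$, $d(a,x)$ for $d(a,x_i)$, and so on. The distances within pairs are
$$X=d(x_1,x_2),\qquad Y=d(y_1,y_2),\qquad Z=d(z_1,z_2).$$
The points are best pictured around a five-cycle $x,a,y,b,z$.

**Definition 3.1.** Let $\rho>1$. A metric of this form is a *$\rho$-pentagon* if:

- **(P1)** $X\ge\rho\, d(x,z)$, $\;Y\ge\rho\, d(a,y)$ and $Z\ge\rho\, d(b,z)$.
- **(P2)** $d(a,y)\ge\rho\, d(a,x)$ and $d(b,z)\ge\rho\, d(b,y)$.
- **(P3)** $d(x,y)\ge\rho\max\{X,d(a,x)\}$ and $d(y,z)\ge\rho\max\{Y,d(b,y)\}$.
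- **(P4)** $\min\{d(a,b),d(a,z),d(x,y),d(y,z)\}\ge Y$ and $\min\{d(a,b),d(b,x)\}\ge Z$.

Fix integers $t\ge1$ and $q\ge 9t$. The *$(q,t)$-gadget* places agents on a $\rho$-pentagon as follows.

| point | $a$ | $b$ | each $x_i$ | each $y_i$ | $z_1$ | $z_2$ |
|---|---|---|---|---|---|---|
| agents | $q-2t$ | $q-4t$ | $t$ | $2t$ | $\lceil (q-t)/2\rceil$ | $\lfloor (q-t)/2\rfloor$ |

The gadget has $3q-t$ agents, and each of $z_1,z_2$ holds at least $4t$ of them.

We use eight coalitions, each consisting of all agents at the listed points. Here $i\in\{1,2\}$.

| coalition | points | loss of its members |
|---|---|---|
| $A_0$ | $a,x_1,x_2$ | $d(a,x)$ at $a$; $\max\{X,d(a,x)\}$ at $x_1,x_2$ |
| $A_i$ | $a,y_i$ | $d(a,y)$ |
| $B_0$ | $b,y_1,y_2$ | $d(b,y)$ at $b$; $\max\{Y,d(b,y)\}$ at $y_1,y_2$ |
| $B_i$ | $b,z_i$ | $d(b,z)$ |
| $S_i$ | $x_i,z_1,z_2$ | $d(x,z)$ at $x_i$; $\max\{Z,d(x,z)\}$ at $z_1,z_2$ |

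Each coalition has at least $q$ members. The populations of the twins are chosen so that the agents at $a$ can reach the quota either with both near twins $x_1,x_2$ or with a single far twin $y_i$. The agents at $b$ have the same choice between $y_1,y_2$ and $z_i$.

### 3.2 Two clusters are not enough

Let $\Delta$ be the diameter of the pentagon. A gadget is *isolated* in an instance if every other agent is at distance at least $\rho\Delta$ from all its agents. A cluster is *local* to the gadget if it contains only agents of the gadget.

**Lemma 3.2.** *Suppose an instance contains an isolated $(q,t)$-gadget on a $\rho$-pentagon, and a clustering has at most two clusters local to it. Then one of the eight coalitions $\alpha$-blocks the clustering for every $1\le\alpha<\rho$.*

The proof is a chain of forced choices. To stop $A_1,A_2,B_1,B_2$, one local cluster must stay near $a$ and the other near $b$. To stop $S_1$ and $S_2$, the cluster near $b$ must take in an agent at a far twin $z_i$. It is then too wide to stop $B_0$, so the cluster near $a$ must take in an agent at a far twin $y_i$. That cluster is then too wide to stop $A_0$, and no cluster is left to help.

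To turn the lemma into an instance, we add remote agents who use up the other clusters.

**Lemma 3.3.** *Suppose a $\rho$-pentagon exists. Let $k,g,t,q,r$ be positive integers with $3g\le k$ and $q\ge 9t$. There is an instance with*
$$n=kq-gt+r$$
*agents in which, for every $1\le\alpha<\rho$, every $k$-clustering is $\alpha$-blocked by a set of at least $q$ agents. If the pentagon lies in a Euclidean space, the instance can be placed in the same space.*

### 3.3 Choosing the distances

The function $\rho^7/(1+\rho)^2$ is increasing for $\rho>0$. Let $\rho_*$ be the point where it equals $2$. Evaluating the function at $1.4214$ and $1.4215$ gives
$$\sqrt2<1.4214<\rho_*<1.4215 .$$

The constant has a simple origin. Conditions (P1)–(P3) force the distance between twins to grow by a factor of at least $\rho^3/(1+\rho)$ from $x$ to $y$, and again from $y$ to $z$. The triangle inequality through $x_1$ allows a total growth of at most $2/\rho$.

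**Claim 3.4.** *Every $\rho$-pentagon has $\rho\le\rho_*$.*

A weighted five-cycle makes all these estimates tight at once.

**Lemma 3.5.** *A $\rho_*$-pentagon exists.*

Combining Lemmas 3.3 and 3.5 gives our main result.

**Theorem 3.6.** *Let $k\ge3$. Suppose that $n\ge 9k$ is divisible by $k$, or that $n\ge 9k^2$. Then there is an instance with $n$ agents and $k$ clusters whose $\alpha$-core is empty for every $1\le\alpha<\rho_*$. In particular, its $\sqrt2$-core is empty.*

The smallest case has $k=3$ and $n=27$. It has 7 agents at $a$, 5 at $b$, one at each $x_i$, two at each $y_i$, four at each $z_i$, and one remote agent.

## 4 Euclidean instances

Definition 3.1 can also be met in Euclidean space, with a smaller parameter. We draw the five-cycle in a plane and separate each pair of twins along its own extra coordinate:
$$
\begin{aligned}
a&=(-52,44,0,0,0), & x_{1,2}&=(-24,0,\pm50,0,0),\\
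b&=(46,66,0,0,0), & y_{1,2}&=(0,90,0,\pm50,0),\\
 & & z_{1,2}&=(24,0,0,0,\pm50).
\end{aligned}
$$

**Lemma 4.1.** *These eight points form a $\tfrac76$-pentagon.*

**Theorem 4.2.** *For $k$ and $n$ as in Theorem 3.6, there is an instance in Euclidean $\mathbb R^5$ whose $\alpha$-core is empty for every $1\le\alpha<7/6$.*

## 5 Extensions

We now let only larger groups deviate. A small increase of the quota does not weaken our lower bound, but doubling the quota does.

### 5.1 Slightly larger coalitions

With $q=9t$, the gadget has $26t$ agents, while three quotas amount to $27t$. Its demand for three clusters therefore exceeds its share by a constant factor.

**Proposition 5.1.** *Let $k\ge3$ and*
$$1\le\beta<\frac{9k}{9k-\lfloor k/3\rfloor}.$$
*There is an instance with $k$ clusters whose $(\alpha,\beta)$-core is empty for every $1\le\alpha<\rho_*$. When $3$ divides $k$, this covers every $\beta<27/26$.*

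### 5.2 Much larger coalitions

On the positive side, we let coalitions deviate one after another, smallest diameter first. An agent cannot take part in many such deviations, because her loss falls with each one and the diameters never decrease.

**Proposition 5.2.** *For every instance and every integer $m\ge1$, the $(2^{1/m},m)$-core is nonempty.*

The case $m=1$ recovers the factor $2$ of [3], and the proof extends that greedy argument. The case $m=2$ shows that the factor $\sqrt2$, which fails at the proportional quota, is always achievable at twice that quota.

## 6 Discussion

We have narrowed the optimal core factor for max-loss clustering from $[2^{1/5},2]$ to $[\rho_*,2]$. We have not closed the gap. By Claim 3.4, a better lower bound needs an argument beyond the inequalities of Definition 3.1. We also do not know whether any constant below $2$ is always achievable at the proportional quota.

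Our Euclidean example uses five dimensions and was chosen to have small integer coordinates. It does not improve the planar bound of [2], and the best factor in each fixed dimension remains open.

## A Proof of Lemma 3.2

Let $T$ be one of the eight coalitions. Say that a cluster $C$ *stops $T$ at the point $p$* if some agent $j\in C\cap T$ located at $p$ has
$$\ell_j(C)<\rho\,\ell_j(T).$$
This definition allows agents at the same point to lie in different clusters.

All losses $\ell_j(T)$ are positive. Hence a coalition that no cluster stops $\alpha$-blocks the clustering for every $\alpha<\rho$. Assume for contradiction that all eight coalitions are stopped.

Since $\ell_j(T)\le\Delta$ and the gadget is isolated, only local clusters can stop a coalition. There are at most two of them. Below, an *$x$-agent* is an agent at $x_1$ or $x_2$, and likewise for the other letters.

**Step 1: some local cluster $C$ has no $b$-agent and no $z$-agent.**

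By (P1), an agent at which $A_1$ or $A_2$ is stopped has loss less than $\rho\,d(a,y)\le Y$. If this agent is at $a$, then by (P4) her cluster has no $b$-agent and no $z$-agent, as required.

Otherwise, $A_1$ is stopped at $y_1$ and $A_2$ is stopped at $y_2$. The two agents involved are at distance $Y$ and both have loss less than $Y$, so they lie in different clusters. These must be the two local clusters. By (P4), neither contains an $x$-agent or a $z$-agent. Then $S_1$ is not stopped, a contradiction.

**Step 2: there is a second local cluster $C'$, and it has no $a$-agent and no $x$-agent.**

The coalitions $B_1$ and $B_2$ consist of $b$-agents and $z$-agents, so $C$ stops neither. Hence a second local cluster $C'$ stops both. By (P1), the agents at which it does so have loss less than $\rho\, d(b,z)\le Z$.

The cluster $C'$ cannot stop $B_1$ at $z_1$ and also $B_2$ at $z_2$, because the two agents would then have loss at least $Z$. So it stops one of them at $b$. By (P4), $C'$ has no $a$-agent and no $x$-agent.

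**Step 3: $C'$ contains a $z$-agent.**

Otherwise $C'$ is disjoint from $S_1$ and $S_2$. As $C$ has no $z$-agent, it must stop $S_1$ at $x_1$ and $S_2$ at $x_2$. It then contains agents at both twins, so each of them has loss at least $X$. By (P1), $X\ge\rho\,d(x,z)$, so neither coalition is stopped, a contradiction.

**Step 4: $C$ contains a $y$-agent.**

By Step 3 and (P2), every $b$-agent of $C'$ has loss at least $d(b,z)\ge\rho\,d(b,y)$. By Step 3 and (P3), every $y$-agent of $C'$ has loss at least $d(y,z)\ge\rho\max\{Y,d(b,y)\}$. Thus $C'$ does not stop $B_0$, and $C$ must. Since $C$ has no $b$-agent, it contains a $y$-agent.

**Step 5: $A_0$ is not stopped.**

By Step 2, $C'$ is disjoint from $A_0$. By Step 4 and (P2), every $a$-agent of $C$ has loss at least $d(a,y)\ge\rho\,d(a,x)$. By Step 4 and (P3), every $x$-agent of $C$ has loss at least $d(x,y)\ge\rho\max\{X,d(a,x)\}$. So neither local cluster stops $A_0$, contradicting our assumption. ∎

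## B Omitted proofs

**Proof of Lemma 3.3.** The instance consists of the following parts:

- $g$ copies of the $(q,t)$-gadget;
- $k-3g$ *piles*, each consisting of $q$ agents at one point;
- $r$ *outliers* at one further point.

Place different parts at distance at least $\rho\Delta$ from each other. In general, set all distances between different parts to $\rho\Delta$, which preserves the triangle inequality. In the Euclidean case, translate the parts far apart. The number of agents is
$$g(3q-t)+(k-3g)q+r=kq-gt+r .$$

Fix $\alpha<\rho$, and suppose that no set of at least $q$ agents $\alpha$-blocks some $k$-clustering.

By Lemma 3.2, at least three clusters lie inside each gadget. A pile gives its own members loss $0$. Since it does not block, one of its members already has loss $0$, so some cluster lies inside the pile.

This accounts for $3g+(k-3g)=k$ distinct clusters. None contains an outlier, contradicting $r\ge1$. ∎

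**Proof of Claim 3.4.** Let $c=\rho^3/(1+\rho)$. Using (P3), the triangle inequality, (P2) and (P1) in turn,
$$\rho X\le d(x,y)\le d(a,x)+d(a,y)\le\Big(1+\frac1\rho\Big)d(a,y)\le\frac{1+\rho}{\rho^2}\,Y .$$
Hence $Y\ge cX$. The same argument through $b$ gives $Z\ge cY$. The triangle inequality and (P1) give $Z\le2d(x,z)\le 2X/\rho$. Therefore $c^2\le2/\rho$, which is $\rho^7\le2(1+\rho)^2$. ∎

**Proof of Lemma 3.5.** Let $\rho=\rho_*$ and $c=\rho^3/(1+\rho)$, so that $c^2=2/\rho$. Give the five-cycle $x,a,y,b,z$ the edge lengths in the left half of the table below. Decimals are rounded to three places.

| edge | length | non-adjacent pair | distance |
|---|---|---|---|
| $xa$ | $c/\rho^2\approx0.587$ | $xy$ | $\rho\approx1.421$ |
| $ay$ | $c/\rho\approx0.834$ | $ab$ | $c/\rho+c^2/\rho^2\approx1.531$ |
| $yb$ | $c^2/\rho^2\approx0.696$ | $yz$ | $c\rho\approx1.686$ |
| $bz$ | $c^2/\rho\approx0.990$ | $bx$ | $(c^2+1)/\rho\approx1.693$ |
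| $zx$ | $1/\rho\approx0.703$ | $za$ | $1/\rho+c/\rho^2\approx1.291$ |

Each entry in the right half is the length of the two-edge path joining the pair, where we used $c/\rho^2+c/\rho=\rho$. The cycle is longer than $3.8$ and each such path is shorter than $1.7$. So the table is the shortest-path metric of the cycle.

Now replace $x,y,z$ by twins with
$$X=1,\qquad Y=c\approx1.186,\qquad Z=c^2\approx1.407 .$$
The only new nontrivial triangle inequalities say that the distance between twins is at most twice their distance to any other point. The points nearest to $x$, $y$ and $z$ are $a$, $b$ and $x$, respectively, and
$$X\le2d(a,x),\qquad Y\le2d(b,y),\qquad Z=2/\rho=2d(x,z).$$
Thus we have a metric.

Conditions (P1) and (P2) hold with equality. So does (P3), because $X\ge d(a,x)$ and $Y\ge d(b,y)$. For (P4), the first minimum exceeds $1.29>Y$ and the second exceeds $1.53>Z$. ∎

**Proof of Theorem 3.6.** Apply Lemma 3.3 to the pentagon of Lemma 3.5, with $g=1$ and $q=\lceil n/k\rceil$.

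- If $k$ divides $n$ and $n\ge9k$, take $t=r=1$.
- If $n\ge9k^2$, take $t=k$ and $r=n-kq+k$. Here $r\ge1$, because $kq\le n+k-1$.

In both cases $q\ge9t$ and the instance has exactly $n$ agents. The blocking sets have at least $q\ge n/k$ members. ∎

**Proof of Lemma 4.1.** Every other point is equally far from the two twins of a pair, and $X^2=Y^2=Z^2=10000$. The remaining squared distances are:

| $ax$ | $by$ | $xz$ | $ay$ | $bz$ | $ab$ | $az$ | $bx$ | $xy$ | $yz$ |
|---|---|---|---|---|---|---|---|---|---|
| 5220 | 5192 | 7304 | 7320 | 7340 | 10088 | 10212 | 11756 | 13676 | 13676 |

With $\rho^2=49/36$, the four conditions are checked as follows.

- (P1) follows from $49\cdot7340=359660\le36\cdot10000$.
- (P2) follows from $49\cdot5220=255780\le263520=36\cdot7320$.
- (P3) follows from $49\cdot10000\le492336=36\cdot13676$.
- (P4) holds because the last five entries exceed $10000$. ∎

**Proof of Theorem 4.2.** Repeat the proof of Theorem 3.6 with the pentagon of Lemma 4.1, using the Euclidean case of Lemma 3.3. ∎

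**Proof of Proposition 5.1.** Apply Lemma 3.3 to the $\rho_*$-pentagon, with $g=\lfloor k/3\rfloor$, $q=9t$ and $r=1$. Then $n=(9k-g)t+1$, and
$$\frac{q}{n/k}=\frac{9kt}{(9k-g)t+1}\longrightarrow\frac{9k}{9k-g}\qquad\text{as } t\to\infty .$$
For large enough $t$ we therefore have $q\ge\beta n/k$. ∎

**Proof of Proposition 5.2.** Let $\alpha=2^{1/m}$ and $q=\lceil mn/k\rceil$. Start with $\lambda_i=\infty$ for every agent. Call a set $T$ of exactly $q$ agents *eligible* if $\alpha\,\ell_i(T)<\lambda_i$ for all $i\in T$. While an eligible set exists, select one of minimum diameter and set $\lambda_i=\ell_i(T)$ for its members.

The values $\lambda_i$ only decrease, so the family of eligible sets only shrinks. Hence the selected diameters are nondecreasing.

Suppose an agent $i$ belongs to $m+1$ selected sets $T_0,\dots,T_m$, listed in order of selection. Then
$$2\ell_i(T_m)=\alpha^m\ell_i(T_m)<\ell_i(T_0)\le\operatorname{diam}(T_0)\le\operatorname{diam}(T_m)\le2\ell_i(T_m),$$
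where the last step is the triangle inequality through $i$. This is impossible, so every agent belongs to at most $m$ selected sets.

The process therefore ends after $s$ selections, where $sq\le mn$, and so $s\le k$. If $s=k$, then $sq=mn$, and every agent belongs to a selected set.

Assign each agent to the last selected set that contains her, and put any remaining agents in one additional cluster. This uses at most $k$ clusters. Removing members from a set does not increase losses, so each agent $i$ has loss at most $\lambda_i$.

If a set of at least $mn/k$ agents $\alpha$-blocked this clustering, any $q$ of its members would form an eligible set. This contradicts the termination of the process. ∎
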